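# The n : 1 rectangle and the n-th Neumann eigenvalue of convex domains of given perimeter

Claude

*Autonomous unpublished manuscript*

**Abstract.** Léna and Rohleder showed that the square maximizes the first positive Neumann eigenvalue among parallelograms of given perimeter. We prove that, for every sufficiently large $n$, the rectangle with side ratio $n:1$ is the unique maximizer of the $n$-th positive eigenvalue among all convex planar domains of given perimeter. For every $n\ge1$ we prove the same statement among parallelograms, and among convex domains whose perimeter is at least $2(n+1)$ times their minimal width.

## 1. Introduction

Let $\Omega\subset\mathbb R^2$ be a bounded convex domain with perimeter $P$, minimal width $w$, and Neumann eigenvalues $0=\mu_0<\mu_1\le\mu_2\le\cdots$. (Our $\mu_n$ is $\mu_{n+1}$ in [8].) We study the inequality
$$P^2\mu_n\le 4\pi^2(n+1)^2, \tag{1}$$
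which is an equality for the rectangle with side ratio $n:1$.

**Previous results.**

* For $n=1$, (1) is a conjecture of Laugesen, Polterovich and Siudeja. Léna and Rohleder [8] proved it for parallelograms, and Laugesen and Siudeja [7] for triangles (see [11] for a refinement). Henrot, Lemenant and Lucardesi [4] proved it for convex domains with two axes of symmetry. They also proved it when $Pw\le4|\Omega|$, which covers all centrally symmetric convex domains.
* For $n=2$, (1) was conjectured by Bogosel, Henrot and Michetti [2]. Lotoreichik and Rohleder [9] proved it for parallelograms.
* For general $n$, van den Berg, Bucur and Gittins [1] proved (1) for rectangles. A maximizer of $P^2\mu_n$ among convex domains exists [2], but to my knowledge it has not been identified for any $n$.

The recent result [10] on polygons concerns fixed area and does not give (1).

**Theorem.** *There is an absolute constant $n_0$ such that (1) holds in each of the following cases:*

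* **(A)** *$n\ge n_0$, and $\Omega$ is any bounded convex domain;*
* **(B)** *$n\ge1$, and $\Omega$ is any bounded convex domain with $P\ge2(n+1)w$;*
* **(C)** *$n\ge1$, and $\Omega$ is any parallelogram.*

*In each case equality holds if and only if $\Omega$ is a rectangle with side ratio $n:1$.*

Part (A) solves the maximization problem among convex domains for all but finitely many $n$. Part (C) extends the isoperimetric theorems of [8] and [9] to every eigenvalue.

Part (B) is new already for $n=1$. It gives $P^2\mu_1\le16\pi^2$ whenever $P\ge4w$, with no symmetry assumption. This class contains all parallelograms. It also contains domains arbitrarily close to the square that are not covered by [4], such as right trapezoids of height $1$ with parallel sides $1\pm\varepsilon$.

The proof gives no numerical value for $n_0$, and it does not settle the conjectures for $n=1,2$ in full. One cannot take $n_0=1$, because the equilateral triangle also gives equality for $n=1$.

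**Method.** We cut $\Omega$ into slabs and two ends, as in the diameter bounds of Cheng [3] and Kröger [6]. The main new tool is a sharp estimate for the length that an end occupies in terms of the perimeter that it saves (Proposition 3). The trial functions are the truncated sine used in [4], multiplied by a transversal factor.

## 2. Reduction to the two ends

Write $Q_U(u)=\int_U(|\nabla u|^2-u^2)$ and $Q=Q_\Omega$, and let $Q(u,v)$ be the associated bilinear form.

Place $\Omega$ so that its projections on the $x$- and $y$-axes are $(0,L)$ and $(0,w)$. The set $\overline\Omega-\overline\Omega$ contains the closed disc of radius $w$ about the origin. Hence $\overline\Omega$ contains a segment $\{x_*\}\times[0,w]$. The length $h(x)$ of the vertical section of $\Omega$ is a concave function. We use three elementary facts.

**(F1)** *If $Q\le0$ on an $(n+1)$-dimensional space of functions that all vanish on a fixed nonempty open subset of $\Omega$, then $\mu_n<1$.* Indeed, some nonzero member is orthogonal to the first $n$ eigenfunctions. If $\mu_n\ge1$, this member is an eigenfunction, hence analytic, which is impossible.

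**(F2)** *Let $f=\sin(\pi(x-x_0)/l)$ for $x\in(x_0,x_0+l)\subset(0,L)$, and $f=0$ elsewhere. Then $Q(f)\le(\pi^2/l^2-1)\|f\|^2$.* This is equivalent to $\int_0^l h(x_0+t)\cos(2\pi t/l)\,dt\le0$, which follows from concavity.

**(F3)** *Suppose $\mu_n\ge1$. If there are nonzero functions with $Q\le0$ supported in $\{x\le c_-\}$ and in $\{x\ge L-c_+\}$, then $L\le c_-+c_++(n-1)\pi$.* Otherwise $n-1$ slabs of width $\pi$ fit between the supports and leave a gap, so (F1) and (F2) give $\mu_n<1$.

An **end** of width $w$ is a bounded convex function $g$ on $(0,w)$ with $\inf g=0$. Put
$$E_g=\{0<y<w,\ x>g(y)\},\qquad \phi(\sigma)=1+\sigma-\sqrt{1+\sigma^2},\qquad \Phi(g)=\int_0^w\phi(|g'|)\,dy .$$
The function $\phi$ is concave and increases from $\phi(0)=0$ to $\phi(\infty)=1$. It satisfies
$$\phi(\sigma)=\sigma\phi(1/\sigma)=\frac{2\sigma}{1+\sigma+\sqrt{1+\sigma^2}},\qquad (1-\phi)\,\sigma=\phi\,(1-\phi/2). \tag{2}$$

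Call $e\ge0$ **admissible** for $g$ if some Lipschitz function $u$ on $E_g$ is positive for $x<\frac\pi2+e$, vanishes for $x\ge\frac\pi2+e$, and satisfies $Q_{E_g}(u)\le0$. If $w\ge\pi$, every number admissible for the compressed end $y\mapsto g(wy/\pi)$ is admissible for $g$, because stretching in $y$ decreases $|u_y|$.

**The Bessel trial function** (cf. [3, 6]). Let $j=2.4048\ldots$ be the first zero of $J_0$. The number
$$e_*=j-\pi/2<0.8341$$
is admissible for every end. Take $u=J_0(x)$ for $x<j$. The function $a(x)=|\{g<x\}|$ is concave and nonnegative, so $a(x)/x$ is nonincreasing. Therefore
$$Q_{E_g}(u)=-\int_0^j\frac{a}{x}\,(xJ_0J_1)'\,dx=\int_0^j xJ_0J_1\,d\Big(\frac ax\Big)\le0 .$$

**Product trial functions.** Let $S(t)$ equal $0$, $\sin t$ and $1$ on $(-\infty,0]$, $[0,\frac\pi2]$ and $[\frac\pi2,\infty)$ respectively. On the same intervals, $F(\ell)=\int_{-\infty}^\ell(S'^2-S^2)$ equals $0$, $\frac12\sin2\ell$ and $\frac\pi2-\ell$. Given $e\ge0$, put
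$$V(t)=e+F(\tfrac\pi2+e-t),\qquad 0\le t\le\infty .$$
Let $u=S(\frac\pi2+e-x)G(y)$ with $G>0$ Lipschitz. Integrating in $x$ and using $\int S'^2=\pi/4$ gives
$$Q_{E_g}(u)\le\int_0^w\Big[B\,\big(V(g)-e\big)+\frac\pi4G'^2\Big]dy,\qquad B=G^2-G'^2. \tag{3}$$

**Lemma 1.** *We have $0\le V(t)\le\min\{t,e+\frac12\}$. If $e\le1$, then $\frac1t\int_0^tV\le0.39+0.61e$ for all $t>0$.*

*Proof.* The first claim follows from $|F'|\le1$ and from $-e\le F\le\frac12$ on $(-\infty,c]$, where $c=\frac\pi2+e$.

For the second, put $\alpha=0.39(1-e)$. We need $\int_\ell^c(F-\alpha)\le0$ for all $\ell\le c$. The integrand is positive exactly on $(\ell_0,\frac\pi2-\ell_0)$, where $\sin2\ell_0=2\alpha$ and $0\le2\ell_0<\pi/3$. So it suffices to take $\ell=\ell_0$. We have $\ell_0\le1.21\alpha$, and concavity gives $\int_0^{\ell_0}(\alpha-F)\le\alpha\ell_0/2\le0.1(1-e)^2$. Hence
$$\int_{\ell_0}^c(F-\alpha)\le\frac{1-e^2}2-\alpha c+0.1(1-e)^2=(1-e)(0.6+0.01e-0.195\pi)\le0.\qquad\square$$

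Write $\Omega=\{0<y<w,\ g_-(y)<x<L-g_+(y)\}$, where $g_\pm$ are ends, and put $\Phi_\pm=\Phi(g_\pm)$. Every end satisfies $g(0)+g(w)=\int|g'|$, so
$$P=2L+2w-\Phi_--\Phi_+. \tag{4}$$

**Lemma 2.** *If $\mu_n\ge1$ and $e_\pm$ are admissible for $g_\pm$, then*
$$P\le2\pi n+2w+(2e_--\Phi_-)+(2e_+-\Phi_+). \tag{5}$$

*Proof.* By (3) with $G=1$, the number $\sup g_-$ is admissible. We may therefore assume $e_-\le\sup g_-\le x_*$. Let $u$ be the corresponding function and $c_-=\frac\pi2+e_-$.

The set $(E_{g_-}\setminus\Omega)\cap\{x<c_-\}$ lies in $\{x\ge x_*\}$. It thus consists of horizontal segments of length at most $\pi/2$ that end on the line $x=c_-$, where $u=0$. On each segment $\int(u_x^2-u^2)\,dx\ge0$ by Wirtinger's inequality. Hence $Q(u)\le Q_{E_{g_-}}(u)\le0$.

The same argument applies at the right end. Now (F3) gives $L\le n\pi+e_-+e_+$, and (4) gives (5). $\square$

## 3. The sharp estimate for an end

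**Proposition 3.** *There is an absolute constant $\kappa>0$ with the following property. Let $g$ be an end of width $w\le\pi$, and put $\Psi=\Phi(g)+\pi-w$. Then some admissible $e$ satisfies $2e\le\Psi-\kappa\Psi^2$.*

A **branch** of length $p=\lambda\pi$ is a function $g(y)=\int_0^y\sigma$ on $(0,p)$, where $\sigma:(0,p)\to[0,\infty]$ is nondecreasing. We write $\langle\cdot\rangle$ for the mean over $(0,p)$, and set
$$\theta=\langle\phi(\sigma)\rangle,\qquad\theta_*=1.8/\pi,\qquad R(\lambda)=\tfrac12\Big(\lambda+\theta_*+\sqrt{\lambda^2+\theta_*^2}\Big).$$
In the next two lemmas we assume $0\le e\le0.835$. Then $0.39+0.61e\le0.89935$ and $V\le M:=0.85\,\pi/2$.

**Lemma 4.** *Every branch satisfies $\langle V(g)\rangle\le\min\{0.39+0.61e,\ \frac\pi2\theta R(\lambda)\}$.*

*Proof.* The function $a(x)=|\{g<x\}|$ is concave, nondecreasing and at most $p$ on $(0,\infty)$. Hence
$$a(x)=p\int\min\{x/t,1\}\,d\nu(t)$$
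for a probability measure $\nu$ on $[0,\infty]$. Explicitly, $p\,d\nu=-t\,da'(t)$ on $(0,\infty)$, and the atoms at $0$ and $\infty$ correspond to the sets $\{\sigma=0\}$ and $\{\sigma=\infty\}$.

It follows that $\langle V(g)\rangle=\int A\,d\nu$, where $A(t)=\frac1t\int_0^tV$. Lemma 1 gives the first bound.

By (2) and Jensen's inequality,
$$p\theta=\int_0^\infty\phi(a'(x))\,dx+p\,\nu(\{\infty\})\ge p\int\phi(t/p)\,d\nu(t).$$
Finally,
$$A(t)\le\min\{t/2,\,0.9\}\le\tfrac\pi2R(\lambda)\,\phi(t/p).$$
The last inequality holds because its right side is concave and increasing, vanishes at $t=0$, and equals $0.9$ at $t=1.8$. $\square$

The function $R$ is convex and increasing, with $R(0)<0.58$, $R(0.41)<0.85$, $R(0.59)<0.993$ and $R(1)<1.363$. Therefore
$$R(\lambda)\le1+0.9(\lambda-0.59),\qquad R(1-\lambda)\le1.24-0.66\lambda\qquad(0.59\le\lambda\le1). \tag{6}$$

**Lemma 5.** *Suppose $\theta<\theta_*$, and put $\gamma=\pi^2\theta/8$, so that $\gamma<1/\sqrt2$. Let $\eta=y/\lambda\in(0,\pi)$ and $B_0=(1+\gamma\cos\eta)^2-\gamma^2\sin^2\eta$. Then*
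$$\langle B_0V(g)\rangle\le\frac\pi2\theta\Lambda,\qquad\Lambda=\max\Big\{\lambda\Big(1-\frac\theta2\Big),\ \frac{0.85}{1+\theta}\Big\}.$$

*Proof.* Since $\gamma<1/\sqrt2$, we have $B_0\ge0$. Put
$$b(r)=\int_{\pi-r}^\pi B_0\,d\eta=r-2\gamma\sin r+\tfrac12\gamma^2\sin2r,\qquad H(z)=\frac1z\int_0^zb .$$
Then $b$ is nondecreasing and $H(\pi)=\frac\pi2(1-\theta)$.

*Step 1.* We claim that
$$H(z)+(1+\theta)\frac{\pi-z}{2z}\,b(z)\le H(\pi)\qquad(0<z\le\pi). \tag{7}$$
For $z<\pi$ put
$$t=z-\frac\pi2,\qquad X=\frac{\sin z}z,\qquad T=\frac{2(\sin t-2t/\pi)}{\pi^2/4-t^2}.$$
The right side of (7) minus the left side, multiplied by $2/(\pi-z)$, equals
$$2\gamma\Big(X+T-\frac4{\pi^2}\Big)+\gamma^2X\Big[\frac{16}{\pi^2}-(1+\theta)\cos z-\frac{\sin z}{\pi-z}\Big]. \tag{8}$$
Hermite interpolation, with a simple node at $0$ and double nodes at $\pm\pi/2$, gives
$$\sin t=\frac{3t}\pi-\frac{4t^3}{\pi^3}+\frac{\cos\xi}{120}\,t\Big(\frac{\pi^2}4-t^2\Big)^2\quad\text{for some }|\xi|\le\frac\pi2.$$
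So $T$ lies between $8t/\pi^3$ and $0.3t$.

If $t\ge0$, the bound $X\ge1-z/\pi$ gives $X+T\ge\frac12-\frac t\pi+\frac{8t}{\pi^3}\ge\frac4{\pi^2}$. The square bracket in (8) is then positive as well.

If $t\le0$, concavity of $X$ on $[0,\frac\pi2]$ gives
$$X+T\ge X+0.3t\ge\min\{1-0.15\pi,\ 2/\pi\}>4/\pi^2+0.12 .$$
The square bracket is at least $16/\pi^2-\sqrt{(1+\theta_*)^2+4/\pi^2}>-0.1$.

In both cases (8) is nonnegative, which proves (7).

*Step 2.* Put $m=\Lambda/(1-\theta/2)$ and use the variable $r=\pi-\eta$. Let $g_k$ be the branch with slope $\sigma_k=\min\{\sigma,k\}$, and set
$$\varphi=\phi(\sigma),\qquad s=\frac\lambda m\,\sigma_k\mathbf 1_{\{g_k<M\}}.$$
Then $0\le s\le\sigma$, and
$$\int_0^\pi s\,dr\le\frac Mm\le\frac\pi2(1+\theta)\Big(1-\frac\theta2\Big),\qquad\int_0^\pi B_0\min\{g_k,M\}\,d\eta=m\int_0^\pi b\,s\,dr .$$
By (2), $(1-\varphi)s\le\varphi(1-\varphi/2)$. Treating $\varphi\ge\theta$ and $\varphi<\theta$ separately, we obtain $(1-\theta)s\le(1-\theta/2)\varphi+(\varphi-\theta)_+s$. Hence
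$$(1-\theta)\int_0^\pi b\,s\,dr\le\int_0^\pi b\,\Big[\Big(1-\frac\theta2\Big)\varphi+(\varphi-\theta)_+\,s\Big]dr .$$

With $s$ held fixed, the right side is convex in $\varphi$. The function $\varphi$ is nonincreasing in $r$ and has mean $\theta$, so it is an average of the step functions $\frac{\pi\theta}z\mathbf 1_{(0,z)}$, $0<z\le\pi$. For such a step function, the right side is at most $\pi\theta(1-\theta/2)$ times the left side of (7). Therefore
$$\int_0^\pi b\,s\,dr\le\frac{\pi^2}2\theta\Big(1-\frac\theta2\Big).$$
Let $k\to\infty$ and use $V(g)\le\min\{g,M\}$. $\square$

**Proof of Proposition 3.** Put $e=\Psi/2\le\pi/2$. If $e>0.835$, the admissible number $e_*$ suffices for small $\kappa$. Assume from now on that $e\le0.835$.

Extend $g$ to $(0,\pi)$ with value and slope $+\infty$ on $(w,\pi)$. Then $\Psi=\int_0^\pi\phi(|g'|)$. Let $\mathcal Q$ be the integral in (3), taken over $(0,\pi)$. It still bounds $Q_{E_g}(u)$ from above, because $V(\infty)=e$.

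We shall find $G$ with $|B|\le3$ and
$$\mathcal Q\le-c\,e^2, \tag{9}$$
where $c>0$ is absolute. This suffices. Indeed, for fixed $G$ the quantity $\mathcal Q$ is $3\pi$-Lipschitz in $e$, because $|F'|\le1$. So $e-ce^2/(3\pi)$ is admissible.

A minimum point of $g$ splits it into two branches, of lengths $p=\lambda\pi$ and $q=\pi-p\le p$. Let $\theta$ and $\theta'$ be the means of $\phi(|g'|)$ on the long and short branch. Put $e_1=\frac\pi2\theta$ and $e_2=\frac\pi2\theta'$, so that
$$pe_1+qe_2=\pi e. \tag{10}$$
If $q=0$, the terms from the short branch are omitted.

*Case 1: $\lambda\le0.59$ or $e_1\ge0.9$.* Take $G=1$. By Lemma 4, the means of $V(g)$ on the two branches are at most $0.9993e_1$ and $0.9993e_2$. Thus $\mathcal Q\le-0.0007\pi e$, which gives (9).

*Case 2: $\lambda>0.59$ and $e_1<0.9$.* Then $\theta<\theta_*$. Use the notation of Lemma 5 on the long branch, and put $\omega=\lambda^2$. Take
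$$G=1+\omega\gamma\cos\eta\ \text{ on the long branch},\qquad G=1+\omega\gamma\ \text{ on the short branch}.$$

*The long branch.* Here $G'^2=\omega\gamma^2\sin^2\eta$, and
$$B=1-\omega+\omega B_0-\omega(1-\omega)\gamma^2\cos^2\eta,\qquad N:=\langle B\rangle=1-\tfrac12\omega(1-\omega)\gamma^2\ge\tfrac{15}{16}.$$
Since $V\ge0$, Lemmas 4 and 5 together with (6) give
$$\Big\langle BV(g)+\frac\pi4G'^2\Big\rangle\le Ne_1+\omega e_1\Gamma,$$
where
$$\Gamma=\Lambda+\frac{\pi^4}{256}\theta+\frac{1-\lambda^2}2\gamma^2+Y(\lambda)-1,\qquad Y(\lambda)=0.9(\lambda^{-2}-1)(\lambda-0.59).$$

We claim that $\Gamma\le-\theta/100$. The functions $Y$ and $Z=Y+(1-\lambda^2)/4$ are concave on $[0.59,1]$, since $Y''=0.9(2\lambda-3.54)/\lambda^4$. Their tangent lines give the following bounds on this interval.

| Function | Point | Value | Slope | Resulting bound |
|---|---|---|---|---|
| $Y$ | $1$ | $0$ | $-0.738$ | $Y\le1-\lambda$ |
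| $Y$ | $0.75$ | $0.112$ | $0.0173\ldots$ | $Y\le0.12$ |
| $Z$ | $0.7$ | $0.2305\ldots$ | $0.0094\ldots$ | $Z\le0.234$ |
| $Z$ | $0.82$ | $0.1827\ldots$ | $-0.7223\ldots$ | $Z+0.714\lambda\le0.771$ |

At $\theta=0$ we get $\Gamma=\max\{\lambda,0.85\}+Y-1\le0$. At $\theta=\theta_*$ we get
$$\Gamma\le\max\{0.714\lambda,\ 0.541\}+0.219+Z-1\le-0.006 .$$
Since $\Gamma$ is convex in $\theta$, the claim follows. So the long branch contributes at most $pN(e_1-e)-c_1e_1^2$ to $\mathcal Q$, with $c_1>0$ absolute.

*The short branch.* Its contribution is $qNW(v-e)$, where $v$ is the mean of $V(g)$ on it and $W=(1+\omega\gamma)^2/N\ge1$. By Lemma 4, $v\le R(1-\lambda)e_2\le e_2$ and $v\le0.39+0.61e$. We claim that
$$(W-1)(v-e)\le0.34\,\omega v. \tag{11}$$
This is clear if $v\le e$. If $v>e$, then $e_1\le e$ by (10), so $\gamma\le\pi e/4$. Consequently
$$W-1\le\tfrac{16}{15}\omega\gamma(2+\gamma)\le2.27\,\omega e .$$
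Moreover
$$e(v-e)\le v\,\frac{0.39\,e(1-e)}{0.39+0.61e}\le\frac{0.39\,v}{(1+\sqrt{0.39})^2}\le0.148\,v .$$
This proves (11). By (6) and (11),
$$W(v-e)\le(1+0.34\lambda^2)(1.24-0.66\lambda)\,e_2-e\le0.96\,e_2-e,$$
because the product is decreasing on $[0.59,1]$.

Adding the two contributions and using (10) gives $\mathcal Q\le-c_1e_1^2-0.04Nqe_2$. By (10) again, this implies (9). $\square$

We now combine Proposition 3 with Lemma 2. If $w\ge\pi$, we apply the proposition to the compressed ends $\tilde g_\pm(y)=g_\pm(wy/\pi)$. These satisfy $\frac\pi w\Phi_\pm\le\Phi(\tilde g_\pm)\le\Phi_\pm$, since $\phi$ is increasing and concave. We conclude that $\mu_n\ge1$ implies
$$P\le2\pi(n+1)-\kappa\sum_\pm(\Phi_\pm+\pi-w)^2\qquad\text{if }w\le\pi, \tag{12}$$
$$P\le2\pi n+2w-\kappa\frac{\pi^2}{w^2}\sum_\pm\Phi_\pm^2\qquad\text{if }w\ge\pi. \tag{13}$$
In particular, by scaling, every convex domain satisfies $P\sqrt{\mu_n}\le2\pi n+2\max\{\pi,w\sqrt{\mu_n}\}$ for every $n\ge1$.

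## 4. Proofs of (B) and (C)

From now on we scale so that $P=2\pi(n+1)$. The $n\pi\times\pi$ rectangle has $\mu_n=1$. We must show that $\mu_n\ge1$ forces $\Omega$ to be this rectangle.

**Proof of (B).** The hypothesis says that $w\le\pi$. If $\mu_n\ge1$, then (12) gives $w=\pi$ and $\Phi_\pm=0$. So $g_\pm=0$, and $\Omega$ is the $n\pi\times\pi$ rectangle. $\square$

**Proof of (C).** Let the sides be $a\ge b$, so that $a+b=(n+1)\pi$, and take the sides of length $a$ horizontal. By (B), it suffices to derive a contradiction from $w>\pi$ and $\mu_n\ge1$. Put $t=\sqrt{b^2-w^2}$ and $\delta=b-\pi>0$.

Both ends are affine with range $(0,t)$, and $\Phi_\pm=w+t-b$. So (5) gives $t-2e\le\delta$ for every admissible $e$.

Apply (3) to the compressed end $ty/\pi$, with $G=1+\gamma\cos y$ and $0\le\gamma\le1/\sqrt2$. Since $B\ge0$ and $V(g)\le g$, the right side of (3) is at most
$$\frac\pi2(t-2e)-\frac{4\gamma t}\pi+\frac{\pi^2\gamma^2}8 .$$
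The value of $e$ that makes this zero is admissible, and so is $e_*$. Hence
$$\delta\ge\frac{8\gamma t}{\pi^2}-\frac\pi4\gamma^2\quad(0\le\gamma\le1/\sqrt2),\qquad\delta\ge t-1.67. \tag{14}$$

Next consider the functions $\exp(i\xi x)\cos(l\pi y/w)$, with $l\in\{0,1\}$ and $\xi\in\xi_0+\frac{2\pi}a\mathbb Z$. Every horizontal chord has length $a$, so these functions are orthogonal both in $L^2(\Omega)$ and for the Dirichlet integral. Their Rayleigh quotients are $\xi^2+l^2\pi^2/w^2$, and at most $n$ of these are less than $1$. Averaging this count over $\xi_0$ gives
$$\frac a\pi\Big(1+\sqrt{1-\pi^2/w^2}\Big)\le n=\frac{a+\delta}\pi .$$
Thus $1-\pi^2/w^2\le\delta^2/a^2\le\delta^2/b^2$, which yields
$$t^2\ge\frac{2\delta(\pi+\delta)^2}{\pi+2\delta}=2\pi\delta+\frac{2\delta^3}{\pi+2\delta}. \tag{15}$$

The bounds (14) and (15) are incompatible:

* If $\delta\le1.1$, use $t\ge\sqrt{2\pi\delta}$ and $\gamma=\frac23\sqrt\delta$. Then (14) gives $\delta\ge1.005\,\delta$.
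* If $1.1\le\delta\le1.25$, use $t\ge2.595\sqrt\delta$ and $\gamma=0.63\sqrt\delta$. Then (14) gives $\delta\ge1.01\,\delta$.
* If $\delta\ge1.25$, then
$$2\delta(\pi+\delta)^2-(\pi+2\delta)(\delta+1.67)^2\ge2.74\delta^2+3.66\delta-8.77>0,$$
so $t>\delta+1.67$. $\square$

## 5. Proof of (A)

Suppose that (A) is false. By (B), there is a sequence $n\to\infty$ of indices and convex domains with
$$P=2\pi(n+1),\qquad\mu_n\ge1,\qquad w>\pi .$$
All limits and all symbols $O$, $o$ refer to this sequence. Positive constants $c$ do not depend on $n$.

### Step 1. The width tends to $\pi$ and the ends become flat

Kröger's inequality [5] states that $\mu_n\le8\pi n/|\Omega|$. We have $|\Omega|\ge Lw/2$ and $P\le2L+2w\le4L$. It follows that $w\le32$ and $L\ge n\pi-32$.

Suppose $w\to w_\infty>\pi$ along a subsequence. Consider the functions $\sin(kx/m)\cos(l\pi y/w_\infty)$, with integers $k\ge1$ and $l\in\{0,1\}$. Fix an integer $m$ so large that at least $m+15$ of them satisfy $k^2/m^2+l^2\pi^2/w_\infty^2<1$.

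By concavity of $h$, the slab of $\Omega$ of width $m\pi$ adjacent to $x_*$ on the longer side converges, after translation, to $(0,m\pi)\times(0,w_\infty)$. So for large $n$ the form $Q$ is negative definite on the span of these functions, placed on the slab and extended by zero. The rest of $(0,L)$ contains at least $n-m-13$ disjoint intervals of length $\pi$. Using (F2) on all but one of them, and then (F1), we get $\mu_n<1$. This is a contradiction.

Therefore $w\to\pi$. By (13), $\Phi_\pm\to0$, and by (4), $L=n\pi+o(1)$. By convexity, $g_\pm'\to0$ locally uniformly on $(0,\pi)$. The same holds for $g_\pm$, since $g_\pm\le w|g'_\pm|$.

Let $I=(2,L-2)$, and let $\Omega_-$ and $\Omega_+$ be the parts of $\Omega$ with $x<2$ and $x>L-2$. Each converges, after translation, to a $2\times\pi$ rectangle. By concavity, $h\to\pi$ and $h'\to0$ uniformly on $I$.

Let $\overline y(x)$ and $\underline y(x)$ be the upper and lower boundary functions. Both $\overline y$ and $-\underline y$ are concave and maximal at $x_*$, so
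$$|\overline y'|+|\underline y'|=|h'|. \tag{16}$$

### Step 2. A reference quadrilateral

Let $m(x)=\frac12(\overline y+\underline y)$ on $I$, extended continuously by constants $y_-$ and $y_+$. Let $z_-=(x_-,y_-)$ and $z_+=(x_+,y_+)$ be the left and right boundary points at these heights. Put $L_0=x_+-x_-=L+o(1)$.

Let $T$ be the quadrilateral bounded by the following four lines:

* supporting lines $x-x_\pm=s_\pm(y-y_\pm)$ of $\Omega$ at $z_\pm$;
* the secant lines of $\overline y$ and $\underline y$ through the points over the endpoints of $I$.

Let $T_-$ and $T_+$ be the parts of $T$ with $x<2$ and $x>L-2$. By convexity, $\Omega_\pm\subset T_\pm$.

Let $h_T$ be the vertical distance between the two secant lines, and write
$$h_T(x)=\pi+\delta+\xi(x),\qquad\xi(x)=\beta\Big(x-\frac{x_-+x_+}2\Big),\qquad\tau=\beta L_0 .$$
Put $k=h-h_T$ on $I$ and $k=0$ elsewhere. On $I$ the function $k$ is concave, and it vanishes at the endpoints. Set
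$$K=\max k,\qquad\Pi_\pm=P(T_\pm)-P(\Omega_\pm)\ge0,\qquad\Pi=\Pi_-+\Pi_+,\qquad s^2=s_-^2+s_+^2,$$
$$\Xi=|\delta|+\tau^2+s^2+K+\Pi .$$
By Step 1, $\Xi\to0$. Also $\Xi>0$, since otherwise $h=\pi$ on $I$ and concavity would give $w=\pi$.

Let $\alpha$ be the sum of the absolute values of the two secant slopes. By (16) and Step 1,
$$\alpha\le|\beta|+\frac{2K}{|I|}=o(\sqrt\Xi),\qquad\int_Ih'^2\le\beta^2|I|+2K\sup_I|k'|=o(\Xi). \tag{17}$$
So the two boundary arcs over $I$ have total length $2|I|+o(\Xi)$. The three outer sides of $T_-$ have total length
$$2(2-x_-)+h_T(x_-)\sqrt{1+s_-^2}+O(\alpha^2+\alpha|s_-|),$$
and similarly for $T_+$. Hence
$$P=2L_0+2\pi+2\delta+\frac\pi2s^2-\Pi+o(\Xi). \tag{18}$$

### Step 3. A lower bound for $\delta$

We show that
$$\delta\ge0.07(s^2+\Pi)-o(\Xi). \tag{19}$$
Move the origin to $z_-$. Let $e=o(\sqrt\Xi)$ be a number of either sign, and put
$$G(y)=1-s_-\sin y,\qquad u=\cos(x-e)\,G(y)\,\mathbf 1_{\{x<\pi/2+e\}}.$$

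*The form on $T_-$.* First replace the secants by the lines $y=\pm d/2$, where $d=\pi+O(\sqrt\Xi)$ is the value of $h_T$ at $z_-$. Integration in $x$ gives the value
$$\int_{-d/2}^{d/2}\Big[\frac{G^2-G'^2}2\sin(2s_-y-2e)+\Big(\frac\pi4+o(1)\Big)G'^2\Big]dy=-\pi e-\Big(4-\frac{\pi^2}8\Big)s_-^2+o(\Xi).$$
Restoring the secants moves these two sides by $O(\alpha)$ and changes their distance by $\beta x$. On the support of $u$ we have $|\nabla u|^2-u^2=-\cos2x+O(\sqrt\Xi)$. So the value changes by
$$-\beta\int_0^{\pi/2}x\cos2x\,dx+O(\alpha\sqrt\Xi)=\frac\beta2+o(\Xi).$$
Thus $Q_{T_-}(u)\le-\pi e+\beta/2-2.7s_-^2+o(\Xi)$.

*The corners.* The set $T_-\setminus\Omega_-$ consists of two corner regions. Each lies between a convex arc and two sides of $T_-$ that meet at an angle $\vartheta\to\pi/2$. An affine map that tends to an isometry, and changes $x$ by only $o(1)$, carries such a region to $\{0<y<p,\ 0<x<g(y)\}$. Here $g\le3$ is a branch of length $p\to\pi/2$.

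If a tangent vector $v$ of the arc has components of lengths $v_1,v_2$ along the two sides, then
$$v_1+v_2-|v|=\frac{2v_1v_2(1+\cos\vartheta)}{v_1+v_2+|v|}.$$
Comparing with (2), the length lost at this corner is $(1+o(1))\int\phi(g')$.

By (2) we also have $g'\le\phi(g')+\phi(g')g'$. Since $\phi(g')$ is nondecreasing, for every $M>0$ we get
$$\int_0^p\min\{g,M\}=\int_{\{g<M\}}(p-y)g'\le\int_0^p(p-y)\phi(g')+M\sup_y\,(p-y)\phi(g')\le\Big(\frac p2+M\Big)\int_0^p\phi(g').$$
Taking $M=3$ shows that the corners have area $O(\Pi_-)$.

On the corners, $u^2-|\nabla u|^2\le\mathbf 1_{\{x<\pi/4\}}\cos2x+o(1)$. The integral of the main term over $0<x<g$ is at most $\min\{g,\frac12\}$. Take $M=\frac12$ and note that $\frac\pi4+\frac12<1.3$. For large $n$ we obtain $-Q_{T_-\setminus\Omega_-}(u)\le1.3\,\Pi_-$.

*Conclusion.* At the right end the same computation holds with $\beta$ replaced by $-\beta$. So both end functions satisfy $Q\le0$ for suitable numbers $e_\pm$ of the form
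$$\pi e_\pm=\mp\beta/2-2.7s_\pm^2+1.3\,\Pi_\pm+o(\Xi).$$
These numbers are $o(\sqrt\Xi)$, as required. By (F3), $L_0\le n\pi+e_-+e_+$. Inserting this in (18), the terms in $\beta$ cancel and we find
$$2\delta\ge\Big(\frac{5.4}\pi-\frac\pi2\Big)s^2+\Big(1-\frac{2.6}\pi\Big)\Pi-o(\Xi).$$
This proves (19).

By (19), $|\delta|\le\delta+o(\Xi)$ and $s^2+\Pi\le15\delta+o(\Xi)$. So for large $n$,
$$\delta+\tau^2/6+K/2\ge\Xi/20. \tag{20}$$

### Step 4. A transversal trial function

Return to the original coordinates and put
$$\psi=(1+\xi(x))\sin(y-m(x)).$$
By (16) and (17), $\int_\Omega\psi_x^2=o(\Xi)$. Moreover
$$\psi_y^2-\psi^2=(1+\xi)^2\cos2(y-m),$$
and for $x\in I$ its integral over the vertical section is $(1+\xi)^2\sin h$.

At the ends we make three replacements in the integral of $\psi_y^2-\psi^2$:

* Replacing $\Omega_\pm$ by $T_\pm$ changes it by $O(\Pi)$.
* Replacing each slanted side by the vertical line through $z_\pm$ changes it by $O(s^2+\alpha|s|)$, because the integrand is even in $y-y_\pm$.
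* Centring each vertical section at $y_\pm$ changes it by $O(\alpha^2)$.

Therefore
$$Q(\psi)=\int_{x_-}^{x_+}(1+\xi)^2\sin(\pi+\delta+\xi+k)\,dx+O(\Xi).$$
The integrand equals $-(\delta+\xi+2\xi^2+k)+o(\Xi)$ uniformly. We have $\int\xi=0$, $\int\xi^2=L_0\tau^2/12$ and $\int k\ge K|I|/2$. By (20),
$$Q(\psi)\le-c\,n\,\Xi. \tag{21}$$

### Step 5. An $(n+1)$-dimensional negative subspace

Let $f_1=\cos(\pi x/4)$ on $\Omega_-$ and $f_n=\cos(\pi(L-x)/4)$ on $\Omega_+$, both extended by zero. Divide $I$ into $n-2$ equal intervals. Their length tends to $\pi$ and is at least $\pi+2/n$ for large $n$. Let $f_2,\dots,f_{n-1}$ be the corresponding functions from (F2).

The supports of the $f_i$ have disjoint interiors. By Step 1 and (F2),
$$Q(f_1),\ Q(f_n)\le-c,\qquad Q(f_i)\le-c/n\quad(1<i<n).$$

For $i=1$ and $i=n$, the integrand of $Q(f_i,\psi)$ is bounded and odd in $y-y_\pm$. The set $\Omega_\pm$ differs from a set symmetric about $y=y_\pm$ by an area $O(\alpha+|s|+\Pi)$. So $Q(f_i,\psi)^2=O(\Xi)$ for these two indices.

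For $1<i<n$, integration in $y$ gives
$$Q(f_i,\psi)=-2\int f_i'\,(1+\xi)\,m'\sin(h/2)\,dx .$$
By (16) and (17), $\sum_{1<i<n}Q(f_i,\psi)^2=O(\int_Im'^2)=o(\Xi)$.

Together with (21), these estimates give, for large $n$,
$$Q(\psi)+\sum_{i=1}^n\frac{Q(f_i,\psi)^2}{|Q(f_i)|}\le-c\,n\,\Xi+o(n\,\Xi)<0 .$$
By the Schur complement criterion, the matrix of $Q$ on $f_1,\dots,f_n,\psi$ is negative definite. Hence $\mu_n<1$, a contradiction. This proves (A). $\square$
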